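\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\im}{{\rm i}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\Rot}{\mathsf{R}}
\newcommand{\Y}{\mathcal{Y}}
\numberwithin{equation}{section}

\begin{document}

\title{Asymptotic stability of topological bound states of\\ cubic nonlinear quantum walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the norm-preserving nonlinear quantum walk of Gerasimenko, Tarasinski and Beenakker on $\Z$, whose topological zero mode was predicted to be an attractor. We prove that the zero mode is stable and locally asymptotically stable under all small real $l^2$ perturbations when its amplitude is below an explicit threshold, and that it is unstable above the threshold. The nonlinearity is cubic and the bound state need not be small. No assumption is made on other eigenvalues or on resonances, and the coin may contain weak disorder that does not decay at infinity. Dispersive estimates are replaced by a Carleman estimate, which rests on the boundedness of the Cauchy integral on Lipschitz graphs.
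\end{abstract}

\section{Introduction}

A discrete time quantum walk (QW) with chiral symmetry carries a bound state at each interface between two topological phases \cite{KRBD}. This state, the zero mode, survives disorder which respects the symmetry. Gerasimenko, Tarasinski and Beenakker \cite{GTB} added to such a walk a cubic coin which preserves the $l^2$ norm, and found numerically that a zero mode becomes an attractor. Mochizuki, Kawakami and Obuse \cite{MKO} noticed that the linearized map is a contraction up to an explicit strength of the nonlinearity. Their numerical computations indicate that instability begins exactly at this value. The analysis in both papers is linear.

A nonlinear stability theorem for QWs was proved by Maeda \cite{Ma}. For a class of symplectic coins, he showed that small $l^2$ solutions split into a bound state and a scattering wave. The rotation angle of the nonlinear coin has to be of order $|u|^{2p}$ with $p\geq3$. The linear coin has to converge at infinity in $l^{1,1}$, and the linear walk must have exactly two eigenvalues and no edge resonance. The same power $p\geq 3$ is needed in the $l^2$ theory of the discrete nonlinear Schr\"odinger equation \cite{CT,KPS,MY}, and weighted data allow $p>2.75$ \cite{MP}. Maeda describes the physical case $p=1$ as out of reach. He also singles out the model of \cite{GTB} as an important example which his method does not cover.

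In this paper we treat that model, with $p=1$. Our results are the following.
\begin{itemize}
\item Below the threshold of \cite{MKO}, the zero mode is stable in $l^2$, and every nearby solution converges locally to a bound state (Theorem \ref{thm:main}).
\item Above the threshold, the zero mode is nonlinearly unstable (Theorem \ref{thm:inst}).
\end{itemize}
We know of no earlier asymptotic stability theorem for a norm-preserving lattice system which allows both a translation invariant cubic nonlinearity and arbitrary small $l^2$ perturbations. Our theorem also applies to disordered coins, for which dispersive decay cannot be expected.

\subsection{Notations}
\begin{itemize}
\item $A\lesssim B$ means $A\leq CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. The constants never depend on the solution or on the length of a time interval.
\item $|\cdot|$ is the Euclidean norm. The norm and inner product of $l^2(\Z,\R^2)$ and of $l^2(\Z,\R)$ are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We put $\|u\|_{l^{2,s}}=\|(1+|x|)^su\|$.
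\item For a function $v(t,x)$ on $\Z^2$, we put $\|v\|_{l^2l^\infty}^2=\sum_t\sup_x|v(t,x)|^2$.
\item $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, and
\[
\Rot(\alpha)=e^{-\im\alpha\sigma_2}=\begin{pmatrix}\cos\alpha&-\sin\alpha\\ \sin\alpha&\cos\alpha\end{pmatrix},\qquad
e_\pm=\frac1{\sqrt2}\begin{pmatrix}\pm1\\1\end{pmatrix}.
\]
\end{itemize}

\subsection{Set up and main results}

For $u={}^t(u_\uparrow\ u_\downarrow)$, let $Su(x)={}^t(u_\uparrow(x-1)\ \ u_\downarrow(x+1))$ be the shift. Given $\theta:\Z\to(-\pi/2,\pi/2)$, the linear walk is the orthogonal operator
\[
U=\Rot(\theta/2)\,S\,\Rot(\theta/2).
\]
It is conjugate to the usual form $SC$ with the coin $C=\Rot(\theta)$. The nonlinear coin acts at each site by
\[
N(u)=\Rot\big(g(u_\uparrow^2-u_\downarrow^2)\big)u,\qquad g\in C^\infty(\R,\R),\quad g(0)=0,\quad \kappa:=g'(0)>0 .
\]
The model of \cite{GTB} is the case $g(s)=\kappa s$. We study
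\begin{equation}\label{eq:qw}
u(t+1)=UN(u(t)),\qquad u(0)=u_0\in l^2(\Z,\R^2).
\end{equation}
Real data stay real, which is the particle-hole symmetry of \cite{GTB}. Moreover $\|u(t)\|=\|u_0\|$ for all $t$.

Fix $-\pi/2<\theta_-<0<\theta_+<\pi/2$. Define $\mu_\pm>0$ by $\cos\theta_\pm\cosh\mu_\pm=1$, and fix $0<\nu<\frac12\min(\mu_+,\mu_-)$. Throughout the paper we assume that $\theta$ is a domain wall in the following sense.

\begin{assumption}\label{ass}
$\limsup_{x\to\pm\infty}|\theta(x)-\theta_\pm|<\delta_0$. Here $\delta_0>0$ is a small constant, determined in the proofs, which depends only on $\theta_\pm$ and $\nu$.
\end{assumption}

\begin{remark}
The coin is arbitrary on any finite set. If $\theta(x)\to\theta_\pm$ as $x\to\pm\infty$, at any rate, then the assumption holds for every $\nu$ as above. It also allows periodic, quasi-periodic and random fluctuations of size less than $\delta_0$ on the whole line. For random coins the typical behavior of a linear QW is localization, see \cite{ASW,JM}.
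\end{remark}

\begin{proposition}[Bound states]\label{prop:bs}
There are $\mu>2\nu$ and $\phi:\Z\to(0,\infty)$, with $\phi(x)\lesssim e^{-\mu|x|}$, such that $\Phi=\phi e_+$ satisfies $U\Phi=\Phi$. We can normalize $\phi$ so that
\[
\Phi_t(x):=1_{\{x+t\ \mathrm{even}\}}\Phi(x)
\]
has norm $1$ for all $t\in\Z$. For each $z\in\R$, both $z\Phi$ and $z\Phi_t$ solve \eqref{eq:qw}.
\end{proposition}

The sites with $x+t$ even do not interact with the sites with $x+t$ odd. As in \cite{Ma}, we may therefore take $u_0$ in the space $l^2_+$ of functions supported on even sites. We then write
\begin{equation}\label{eq:dec}
u(t)=z(t)\Phi_t+\xi(t),\qquad z(t)=\langle u(t),\Phi_t\rangle .
\end{equation}
The critical amplitude $z_c>0$ is defined by
\[
\kappa z_c^2\max_{x\in\Z}\phi(x)^2=1 .
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
For each $\eta\in(0,1)$ there exist $c_0,C>0$ with the following property. Let $u_0\in l^2_+$, and suppose that $z_0:=z(0)$ and $\epsilon:=\|\xi(0)\|$ satisfy
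\[
0<|z_0|\leq(1-\eta)z_c,\qquad \epsilon\leq c_0|z_0| .
\]
Then
\begin{gather}
\|\xi(t)\|\leq(1+C|z_0|\epsilon)\,\epsilon,\qquad |z(t)|\geq|z_0|-C\epsilon^3\qquad(t\geq0),\label{eq:m1}\\
\sum_{t\geq0}|z(t+1)-z(t)|\leq \frac{C\epsilon^2}{|z_0|},\qquad
\sum_{t\geq0}\|e^{-\nu|x|}\xi(t)\|^2\leq \frac{C\epsilon^2}{z_0^2}.\label{eq:m2}
\end{gather}
In particular $z_\infty=\lim_{t\to\infty}z(t)$ exists, and for every $s>0$,
\begin{equation}\label{eq:m3}
\lim_{t\to\infty}\|u(t)-z_\infty\Phi_t\|_{l^{2,-s}}=0 .
\end{equation}
\end{theorem}

The threshold is sharp for every domain wall.

\begin{theorem}\label{thm:inst}
Let $|z|>z_c$. Then the linearization of \eqref{eq:qw} at $z\Phi$ has a real eigenvalue larger than $1$. Moreover, there is $\epsilon_0>0$ such that every neighborhood of $z\Phi_0$ in $l^2_+$ contains some $u_0$ with $\sup_{t\geq0}\|\xi(t)\|\geq\epsilon_0$.
\end{theorem}

\begin{corollary}\label{cor}
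If $0<|z|<z_c$, then the stationary solution $z\Phi$ is Lyapunov stable in $l^2(\Z,\R^2)$. For each solution starting sufficiently close to it, there are $z_1,z_2\in\R$ such that $u(t)-z_1\Phi_t-z_2\Phi_{t+1}\to0$ in $l^{2,-s}$ for all $s>0$. If $|z|>z_c$, then $z\Phi$ is not Lyapunov stable.
\end{corollary}

\begin{remark}
Take the step wall $\theta(x)=\theta_+$ for $x\geq1$ and $\theta(x)=-\theta_+$ for $x\leq0$. Then $\max\phi^2=1-e^{-2\mu_+}$. The zero mode $\Phi/\sqrt2$ of norm one is thus stable for $\kappa<\kappa_c$ and unstable for $\kappa>\kappa_c$, where $\kappa_c=2/(1-e^{-2\mu_+})$. For $\theta_+=\pi/8$ this is the value $3.61\ldots$ found in \cite{MKO}.
\end{remark}

Let us discuss the scope of these results. The operator $U$ may have edge resonances and any number of further eigenvalues. By \eqref{eq:m2} the corresponding modes die out locally, and no Fermi Golden Rule has to be assumed. The second bound in \eqref{eq:m1} expresses the attracting character of the zero mode: it may gain an amplitude of order $\epsilon^2$, but it loses at most $O(\epsilon^3)$.

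The convergence \eqref{eq:m3} is local, as in the results obtained by virial methods for continuous equations \cite{CM,KMM}. We do not describe the part of $\xi$ which leaves every bounded set. We also do not treat complex data or the endpoint $|z|=z_c$. Finally, the proof uses the relaxation built into the coin of \cite{GTB}, so it does not settle the case $p=1$ for the symplectic coins of \cite{Ma}.

The strategy of the proof is as follows. Write $u=ae_++be_-$, so that $b=0$ on the zero mode. The modulation equation has the form
\begin{equation}\label{eq:heur}
z(t+1)-z(t)\approx 2\kappa z\sum_x\phi^2(1-\kappa a^2)b^2+O\Big(\|\xi\|\sum_x\phi\, b^2\Big).
\end{equation}
Below the threshold the first term has the sign of $z$. Since $|z|\leq\|u_0\|$, its sum in time is bounded, provided that the second term can be absorbed. But the second term carries the weight $\phi$, which is much larger than $\phi^2$ far from the wall. So we need an observability inequality, which bounds $\sum_t\|e^{-\nu|x|}b\|^2$ by the values of $b$ near the wall. Combining dissipation with observability is a classical scheme for damped waves \cite{Zu}. Here the damping is exponentially localized, and the inequality must hold on the whole line, uniformly in time.

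We show that $b$ solves a discrete Klein--Gordon equation with a source of size $|u|^2|b|$. It is natural to absorb the potential $|u|^2$ by a Carleman estimate with an exponential weight, in the spirit of \cite{KRS}. The difficulty is that the potential is small only in $l^\infty_tl^1_x$, and no decay in time is available. After conjugation by the weight, the fundamental solution has size $(|t|+|x|)^{-1}$, so that a bound by absolute values diverges logarithmically.

Two observations remove this divergence. First, the principal part of the conjugated fundamental solution is a Cauchy kernel in the $(t,x)$ plane. With a suitable weight this remains true for a disordered coin. Second, mass is conserved and moves at finite speed, so $|u|^2$ is a superposition of Lipschitz paths. This is a lattice form of the superposition principle for continuity equations \cite{AGS}. On each path the theorem of Coifman, McIntosh and Meyer \cite{CMM} supplies the missing cancellation.

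Section \ref{sec:bs} constructs the bound states, and Section \ref{sec:mod} derives the equations for $z$ and $b$. The Carleman estimate is proved in Section \ref{sec:lin}. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:inst} and Corollary \ref{cor} in Section \ref{sec:inst}. The appendix contains the discrete form of the Cauchy integral estimate.

\section{Bound states}\label{sec:bs}

From now on we identify $u=ae_++be_-$ with the pair $(a,b)$, and we write $u_b$ for the second component. Put
\[
\cc(x)=\cos\Big(\frac\pi4+\frac{\theta(x)}2\Big),\qquad \sn(x)=\sin\Big(\frac\pi4+\frac{\theta(x)}2\Big).
\]
For small $\delta_0$, both functions are bounded below by a positive constant. We have
\begin{align*}
\Rot(\theta/2)e_+&={}^t(\cc\ \ \sn),& \Rot(\theta/2)e_-&={}^t(-\sn\ \ \cc),\\
\Rot(-\theta/2)e_+&={}^t(\sn\ \ \cc),& \Rot(-\theta/2)e_-&={}^t(-\cc\ \ \sn).
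\end{align*}
It follows that, in the components $(a,b)$,
\begin{equation}\label{eq:block}
U=\begin{pmatrix}J'&-B^*\\ B&J\end{pmatrix},\qquad U^{-1}=U^*=\begin{pmatrix}J'&B^*\\ -B&J\end{pmatrix},
\end{equation}
where
\begin{align}
J'a(x)&=\cc(x-1)\sn(x)a(x-1)+\cc(x)\sn(x+1)a(x+1),\nonumber\\
Ba(x)&=\sn(x)\sn(x+1)a(x+1)-\cc(x)\cc(x-1)a(x-1),\nonumber\\
Jb(x)&=j(x-1)b(x-1)+j(x)b(x+1),\label{eq:J}
\end{align}
and $j(x)=\sn(x)\cc(x+1)$. The operators $J$ and $J'$ are symmetric. If $\theta$ is constant, then $j=\frac12\cos\theta$.

\begin{proof}[Proof of Proposition \ref{prop:bs}]
Let $\phi>0$ solve
\begin{equation}\label{eq:phi}
\sn(x+1)\phi(x+1)=\cc(x)\phi(x).
\end{equation}
Then $B\phi=0$ and $J'\phi=(\sn^2+\cc^2)\phi=\phi$, so $U\Phi=\Phi$. Note that $\tan(\pi/4+\theta_\pm/2)=e^{\pm\mu_\pm}$. Fix $\mu$ with $2\nu<\mu<\min(\mu_+,\mu_-)$. If $\delta_0$ is small, \eqref{eq:phi} gives
\begin{equation}\label{eq:decay}
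\phi(x)\lesssim e^{-\mu|x-y|}\phi(y)\qquad\text{for $y$ between $0$ and $x$.}
\end{equation}
Since $U$ exchanges even and odd sites, $U\Phi_t=\Phi_{t+1}$. Hence $\|\Phi_t\|$ does not depend on $t$. Finally, $N$ fixes every multiple of $e_+$.
\end{proof}

The next lemma will allow us to recover $\xi$ from $b$.

\begin{lemma}\label{lem:B}
Let $a\in l^2(\Z,\R)$ be supported on the sites of one parity, and let $\langle a,\phi\rangle=0$. Then $\|e^{-\nu|x|}a\|\lesssim\|e^{-\nu|x|}Ba\|$.
\end{lemma}

\begin{proof}
Write $a=\phi r$. By \eqref{eq:phi},
\[
Ba(x)=\sn(x)\cc(x)\phi(x)\big(r(x+1)-r(x-1)\big).
\]
Let $x_0\in\{0,1\}$ have the given parity, and let $\phi'$ be the restriction of $\phi$ to the sites of that parity. Put $a'=a-r(x_0)\phi'$. Summing the last identity from $x_0$ to $x$ and using \eqref{eq:decay}, we obtain
\[
e^{-\nu|x|}|a'(x)|\lesssim\sum_y e^{-\mu|x-y|}e^{-\nu|y|}|Ba(y)| .
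\]
Young's inequality gives the desired bound for $a'$. To pass to $a$, note that $a=a'-\langle a',\phi'\rangle\phi'$ and $e^{\nu|x|}\phi\in l^2$.
\end{proof}

\section{Modulation equation}\label{sec:mod}

We have $u_\uparrow^2-u_\downarrow^2=-2ab$. With $\vartheta=-g(-2ab)$, the nonlinear coin therefore reads
\begin{equation}\label{eq:N}
N(a,b)=(a\cos\vartheta+b\sin\vartheta,\ b\cos\vartheta-a\sin\vartheta).
\end{equation}
We put $n=(n_a,n_b)=N(u)-u$.

\begin{lemma}\label{lem:n}
For $u=(a,b)\in\R^2$ with $|u|\leq2z_c$, we have
\[
|n|\lesssim|u|^2|b|,\qquad n_a=2\kappa ab^2q,\qquad q=1-\kappa a^2+O(|b|).
\]
\end{lemma}

\begin{proof}
We have $\vartheta=2\kappa ab(1+O(|b|))$ and $|n|\leq|\vartheta||u|$, which gives the first bound. For the second, expand
\[
n_a=b\sin\vartheta-a(1-\cos\vartheta)=b\vartheta\big(1+O(\vartheta^2)\big)-\tfrac12a\vartheta^2\big(1+O(\vartheta^2)\big).\qedhere
\]
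\end{proof}

Let $u$ be a solution with $u_0\in l^2_+$ and $\|u_0\|\leq2z_c$, and write $\xi=(\tilde a,b)$. Since $\Phi_{t+1}=U\Phi_t$, we have $z(t+1)=\langle N(u(t)),\Phi_t\rangle$. Lemma \ref{lem:n} gives the exact form of \eqref{eq:heur}:
\begin{equation}\label{eq:z}
z(t+1)-z(t)=2\kappa\sum_x\phi\,\big(z(t)\phi+\tilde a\big)\,b^2q .
\end{equation}
Conservation of the norm reads
\begin{equation}\label{eq:mass}
z(t)^2+\|\xi(t)\|^2=z_0^2+\epsilon^2 .
\end{equation}

The component $b$ satisfies a closed inequality, in which $z$ does not appear. For $v:\Z^2\to\R$, put
\[
\Box v(t)=v(t+1)+v(t-1)-2Jv(t).
\]

\begin{lemma}\label{lem:b}
For $t\geq0$,
\begin{equation}\label{eq:Ba}
B\tilde a(t)=b(t+1)-Jb(t)-(Un(t))_b .
\end{equation}
For $t\geq1$, with $F=|u|^2|b|$,
\begin{equation}\label{eq:box}
|\Box b(t,x)|\lesssim F(t,x-1)+F(t,x+1)+F(t-1,x).
\end{equation}
\end{lemma}

\begin{proof}
The operator $B$ annihilates the restriction of $\phi$ to the sites of either parity, so $B\tilde a=Ba$. Thus \eqref{eq:Ba} is the second component of $u(t+1)=Uu(t)+Un(t)$. By \eqref{eq:block}, the second component of $U^{-1}u(t)=u(t-1)+n(t-1)$ is
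\[
-Ba(t)+Jb(t)=b(t-1)+n_b(t-1).
\]
Eliminating $Ba(t)$, we get $\Box b(t)=(Un(t))_b-n_b(t-1)$. Now apply Lemma \ref{lem:n}.
\end{proof}

\section{Linear estimates}\label{sec:lin}

In this section $J$ is any operator of the form \eqref{eq:J} whose coefficients $j(x)$ are close to one constant $j_*$ on all of $\Z$. The operator $\Box$ is defined from $J$ as above.

A \emph{path} is a map $\gamma:\Z\to\Z$ with $|\gamma(t+1)-\gamma(t)|\leq1$ for all $t$. We identify it with its graph in $\Z^2$. For finitely supported $f$ on $\Z^2$, put
\[
\|f\|_{\Y}=\inf\sum_i\|f_i\|_{l^2(\Z^2)} .
\]
The infimum is over all finite decompositions $f=\sum_if_i$ in which each $f_i$ is finitely supported in a path. This norm is translation invariant and monotone in $|f|$. It satisfies $\|f\|_\Y\leq\|f\|_{l^1(\Z^2)}$.

\begin{proposition}[Carleman estimate]\label{prop:carl}
Let $j_*,\rho>0$ satisfy $2j_*\cosh5\rho<1$. There exist $\delta_1,C>0$ such that, if $\sup_x|j(x)-j_*|\leq\delta_1$, then there is a weight $w:\Z\to(0,\infty)$ with
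\begin{equation}\label{eq:w}
w(0)=1,\qquad e^{-5\rho}\leq\frac{w(x+1)}{w(x)}\leq e^{-3\rho},
\end{equation}
for which every finitely supported $v$ on $\Z^2$ satisfies
\begin{equation}\label{eq:carl}
\|wv\|_{l^2l^\infty}\leq C\|w\Box v\|_{\Y}.
\end{equation}
\end{proposition}

The constants in the rest of this section depend only on $j_*$ and $\rho$. Put
\[
E_1=2j_*\cosh\rho,\qquad E_0=2j_*\cosh4\rho,
\]
so that $2j_*<E_1<E_0<1$. We take $\delta_1$ so small that
\begin{equation}\label{eq:normJ}
\|J\|\leq2j_*+2\delta_1\leq\tfrac12(2j_*+E_1).
\end{equation}

We use two Green functions of $E-J$. For $|E|\geq E_1$, let $G(E;x,y)$ be the kernel of the resolvent $(E-J)^{-1}$ on $l^2$. For any $E\in\R$, let $G_\to(E;\cdot,y)$ be the solution of $(E-J)G_\to=\delta_y$ which vanishes for $x\leq y$.

\begin{lemma}\label{lem:green}
If $\delta_1$ is small enough, the following hold.
\begin{enumerate}
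\item For $|E|\leq E_1$ and $x>y$, we have $|G_\to(E;x,y)|\lesssim e^{2\rho(x-y)}$.
\item For $E\in[E_1,1]$ there is a real function $L(E,x)$, with $L(E,0)=0$, such that
\begin{equation}\label{eq:GG}
G(E;x,y)-G_\to(E;x,y)=G(E;y,y)\,e^{L(E,x)-L(E,y)}\qquad(x,y\in\Z).
\end{equation}
Its increments $\ell(E,x)=L(E,x+1)-L(E,x)$ satisfy
\begin{equation}\label{eq:ell}
3\rho\leq\ell(E_0,x)\leq5\rho,\qquad\partial_E\ell(E,x)\geq\tfrac12 .
\end{equation}
The functions $\ell$ and $G$, and each of their derivatives in $E$, are bounded uniformly in $E,x,y$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For $j\equiv j_*$ and $|E|\leq E_1$, the transfer matrix of $E-J$ has determinant one and eigenvalues of modulus at most $e^\rho$. Its $k$-th power thus has norm $O(ke^{\rho k})$. Fix $k$ so large that this norm is at most $\frac12e^{2\rho k}$ for all $|E|\leq E_1$. For small $\delta_1$, every product of $k$ consecutive transfer matrices of $E-J$ then has norm at most $e^{2\rho k}$. The claim follows because $G_\to(E;y+1,y)=-1/j(y)$.

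2. We use the Weyl function, see e.g.\ \cite{Te}. Let $J_x$ be the compression of $J$ to $l^2(\Z\cap(-\infty,x])$, and put
\[
m(E,x)=\langle(E-J_x)^{-1}\delta_x,\delta_x\rangle=\int\frac{d\varrho_x(\lambda)}{E-\lambda}.
\]
Here $\varrho_x$ is a probability measure on $[-\|J\|,\|J\|]$. Define $\ell$, and hence $L$, by $e^{-\ell(E,x)}=j(x)m(E,x)$.

By \eqref{eq:normJ}, $1\lesssim E-\lambda\leq2$ on the support of $\varrho_x$. This gives the uniform bounds on $\ell$ and its derivatives, and the same argument applies to $G$. It also gives
\[
\partial_E\ell=\frac{\int(E-\lambda)^{-2}d\varrho_x}{\int(E-\lambda)^{-1}d\varrho_x}\geq\frac12 .
\]
For $j\equiv j_*$ we have $\ell(E_0,x)=4\rho$. In general $J_x$ differs from its constant coefficient version by at most $2\delta_1$ in norm. This proves \eqref{eq:ell}.

Let $x<y$. The restriction of $G(E;\cdot,y)$ to $(-\infty,x]$ is mapped by $E-J_x$ to $j(x)G(E;x+1,y)\delta_x$. Hence $G(E;x,y)=e^{-\ell(E,x)}G(E;x+1,y)$, which proves \eqref{eq:GG} for $x\leq y$. Since $G(E;y,y)>0$ and $y$ is arbitrary, $e^{L(E,\cdot)}$ solves $(E-J)\psi=0$ on all of $\Z$. Both sides of \eqref{eq:GG} therefore solve this recurrence in $x$. They agree for $x\leq y$, so they agree everywhere.
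\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:carl}]
We take $w(x)=e^{-L(E_0,x)}$. It satisfies \eqref{eq:w} by \eqref{eq:ell}.

\emph{Step 1. A left inverse of $\Box$.}
Put $\Gamma(E)=G_\to(E)$ for $|E|\leq E_0$, and $\Gamma(E)=G(E)$ for $E_0<|E|\leq1$. In both cases $\Gamma(E)$ is a left inverse of $E-J$ on finitely supported sequences. For $G_\to$ this holds because a solution of the homogeneous recurrence which vanishes near $-\infty$ is zero.

The Fourier transform in $t$ turns $\Box$ into $2(\cos\omega-J)$. Hence $wv=K(w\Box v)$, where $K$ has the kernel
\[
K(t,x;t',y)=\frac1{4\pi}\int_\T e^{\im\omega(t-t')}k(\omega;x,y)\,d\omega,\qquad
k(\omega;x,y)=\frac{w(x)}{w(y)}\Gamma(\cos\omega;x,y).
\]
By the definition of $\|\cdot\|_\Y$, it suffices to prove that
\begin{equation}\label{eq:K}
\|Kf\|_{l^2l^\infty}\lesssim\|f\|_{l^2(\Z^2)}\quad\text{for $f$ finitely supported in a path $\gamma$.}
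\end{equation}
Conjugation by $(-1)^x$ maps $J$ to $-J$. So $k$ has the symmetries
\begin{equation}\label{eq:sym}
k(-\omega;x,y)=k(\omega;x,y),\qquad k(\pi-\omega;x,y)=-(-1)^{x-y}k(\omega;x,y).
\end{equation}

\emph{Step 2. Reduction to one frequency.}
Write $E=\cos\omega$. For $|E|\leq E_1$, Lemma \ref{lem:green} and \eqref{eq:w} give $|k|\lesssim e^{-\rho|x-y|}$. For $E\in[E_1,1]$, the identity \eqref{eq:GG} gives
\begin{gather*}
k=1_{\{x>y\}}\frac{w(x)}{w(y)}G(E;x,y)+k_0,\\
k_0=G(E;y,y)\,e^{-H}\big(1_{\{E>E_0\}}1_{\{x\leq y\}}-1_{\{E\leq E_0\}}1_{\{x>y\}}\big),
\end{gather*}
where
\[
H=\big(L(E_0,x)-L(E_0,y)\big)-\big(L(E,x)-L(E,y)\big).
\]
The first term of $k$ is $O(e^{-3\rho|x-y|})$. By \eqref{eq:ell},
\begin{equation}\label{eq:H}
H\geq\tfrac12|E-E_0|\,|x-y|\quad\text{on the support of }k_0 .
\end{equation}

Let $\omega_0\in(0,\pi/2)$ satisfy $\cos\omega_0=E_0$. Take $\chi\in C_c^\infty(\R)$, equal to $1$ near $0$, such that $\omega_0+\operatorname{supp}\chi\subset(0,\arccos E_1)$. Then $k$ is the sum of five terms. One is $\chi(\omega-\omega_0)k_0$, three are its images under the symmetries \eqref{eq:sym}, and the last is a remainder. By \eqref{eq:H}, the remainder is $O(e^{-c|x-y|})$ uniformly in $\omega$, for some $c>0$.

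By Plancherel's theorem and Young's inequality, the remainder defines a bounded operator on $l^2(\Z^2)$. It therefore satisfies \eqref{eq:K}. The kernels of the other four terms differ from one another only by complex conjugation and by factors $\pm(-1)^{t-t'+x-y}$. These operations do not affect \eqref{eq:K}, and neither does the factor $e^{\im\omega_0(t-t')}$. It remains to treat the kernel
\[
I(t,x;t',y)=\int_\R e^{\im\tau(t-t')}\chi(\tau)\,k_0(\omega_0+\tau;x,y)\,d\tau .
\]

\emph{Step 3. The Cauchy kernel.}
With $E=\cos(\omega_0+\tau)$, put
\[
\mathcal A(\tau)=\chi(\tau)G(E;y,y),\qquad\Psi(\tau)=\im\tau(t-t')-H .
\]
Since $E>E_0$ corresponds to $\tau<0$, we have
\[
I=-\int_0^\infty\mathcal Ae^{\Psi}d\tau\quad(x>y),\qquad I=\int_{-\infty}^0\mathcal Ae^\Psi d\tau\quad(x\leq y).
\]
In both integrals $|e^\Psi|\leq1$ by \eqref{eq:H}, so $|I|\lesssim1$. Moreover $\Psi(0)=0$ and
\[
\Psi'(\tau)=\im(t-t')-\sin(\omega_0+\tau)\big(\partial_EL(E,x)-\partial_EL(E,y)\big).
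\]
Let $r=|t-t'|+|x-y|\geq1$. By Lemma \ref{lem:green}, on $\operatorname{supp}\chi$ we have $|\Psi'|\sim r$ and $|\Psi''|+|\Psi'''|\lesssim r$, and the derivatives of $\mathcal A$ are bounded. Thus $\mathcal A_1=(\mathcal A/\Psi')'$ and its derivative are $O(r^{-1})$. Two integrations by parts give, in both cases,
\[
I=\frac{\mathcal A(0)}{\Psi'(0)}+O(r^{-2})=\frac{-\im\,G(E_0;y,y)}{t-t'+\im(Y(x)-Y(y))}+O(r^{-2}),
\]
where $Y(x)=\sin\omega_0\,\partial_EL(E_0,x)$. The increments of $Y$ are bounded, by Lemma \ref{lem:green}.

Now let $f$ be supported in $\gamma$, and put
\[
f_0(t')=f(t',\gamma(t')),\qquad f_1(t')=G(E_0;\gamma(t'),\gamma(t'))f_0(t'),\qquad A=Y\circ\gamma .
\]
The increments of $A$ are bounded uniformly in $\gamma$. We have shown that
\[
\sup_x|If(t,x)|\lesssim\sup_{p\in\R}\Big|\sum_{t'\neq t}\frac{f_1(t')}{t-t'+\im(p-A(t'))}\Big|+\sum_{t'}\frac{|f_0(t')|}{1+|t-t'|^2}.
\]
The $l^2$ norm in $t$ of the right side is $O(\|f_0\|)$, by Lemma \ref{lem:cauchy} in the appendix and Young's inequality. This proves \eqref{eq:K}.
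\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first show that the norm $\Y$ is adapted to the potential $|u|^2$.

\begin{lemma}\label{lem:paths}
Let $u$ solve \eqref{eq:qw}, and put $\mathfrak m=\max_{0\leq t\leq T}\sum_{x>R}|u(t,x)|^2$. If $f$ is finitely supported in $\{0\leq t\leq T,\ x>R\}$, then
\[
\big\||u|^2f\big\|_\Y\leq\mathfrak m\,\|f\|_{l^2l^\infty}.
\]
\end{lemma}

\begin{proof}
Put $M(t,x)=\sum_{y\geq x}|u(t,y)|^2$. The coins preserve the norm at each site, and $S$ moves each component by one site. Hence
\begin{equation}\label{eq:M}
M(t+1,x+1)\leq M(t,x)\leq M(t+1,x-1).
\end{equation}
For $0<\lambda<\mathfrak m$ and $0\leq t\leq T$, put
\[
\gamma_\lambda(t)=\max\{x\ |\ M(t,x)>\lambda\},
\]
and extend $\gamma_\lambda$ by constants outside $[0,T]$. By \eqref{eq:M}, $\gamma_\lambda$ is a path.

We have $\gamma_\lambda(t)=x$ if and only if $M(t,x+1)\leq\lambda<M(t,x)$. For $x>R$ this is an interval in $[0,\mathfrak m)$ of length $|u(t,x)|^2$. Therefore
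\[
|u|^2f=\int_0^{\mathfrak m}1_{\gamma_\lambda}f\,d\lambda .
\]
The integrand takes finitely many values. Each is supported in a path and has $l^2$ norm at most $\|f\|_{l^2l^\infty}$.
\end{proof}

\begin{proposition}[Observability]\label{prop:obs}
There exist $\mathfrak m_0>0$ and $R_0\geq1$ such that the following holds for each integer $R\geq R_0$. Let $u$ be a solution with $u_0\in l^2_+$ and $\|u_0\|\leq2z_c$. Suppose that $\sum_{|x|>R}|u(t,x)|^2\leq\mathfrak m_0$ for $0\leq t\leq T$. Then
\[
\sum_{t=0}^T\|e^{-\nu|x|}b(t)\|^2\leq C_R\Big(\max_{0\leq t\leq T}\|b(t)\|^2+\sum_{t=0}^T\sum_{|x|\leq R+2}b(t,x)^2\Big),
\]
where $C_R$ does not depend on $u$ or $T$.
\end{proposition}

\begin{proof}
We estimate the part $x>R$. The part $x<-R$ is treated in the same way after the reflection $x\mapsto-x$, which preserves the form of \eqref{eq:J}, \eqref{eq:box} and Lemma \ref{lem:paths}.

Take $j_*=\frac12\cos\theta_+$ and $\rho=\nu/6$. Then $2j_*\cosh5\rho<2j_*\cosh\mu_+=1$. Let $\delta_1$ be given by Proposition \ref{prop:carl}. If $\delta_0$ is small, there is $R_0$ such that $|j(x)-j_*|\leq\delta_1$ for $x\geq R_0$. Replacing $j(x)$ by $j_*$ for $x<R_0$ does not change $\Box v$ when $v$ is supported in $x>R_0$. So \eqref{eq:carl} holds for such $v$, with a weight and a constant which do not depend on $R$.

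For large $R'$, let $v$ be the restriction of $b$ to the box $0\leq t\leq T$, $R<x\leq R'$. If $1\leq t\leq T-1$ and $R+2\leq x\leq R'-1$, then $\Box v=\Box b$, and the three points on the right of \eqref{eq:box} lie in the box. By \eqref{eq:w} and Lemma \ref{lem:paths}, this part of $w\Box v$ has $\Y$ norm
\[
\lesssim\big\||u|^2wv\big\|_\Y\leq\mathfrak m_0\|wv\|_{l^2l^\infty}.
\]

The rest of $\Box v$ is supported in four rows and four columns. There we bound it by the neighboring values of $|v|$. Put $\beta=\max_{0\leq t\leq T}\|b(t)\|$.
\begin{itemize}
\item In the rows $t=-1,0,T,T+1$, the $l^1$ norm of $w\Box v$ is $O(\beta)$, since $w$ is square summable on $x\geq0$.
\item The columns $x=R,R+1$ are paths. On them the $l^2$ norm of $w\Box v$ is $O(\beta_R)$, where $\beta_R^2=\sum_{t=0}^T\big(b(t,R+1)^2+b(t,R+2)^2\big)$.
\item The columns $x=R',R'+1$ contribute $O(w(R')\sqrt{T+1}\,\beta)$.
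\end{itemize}
Thus \eqref{eq:carl} gives
\[
\|wv\|_{l^2l^\infty}\leq C_1\big(\mathfrak m_0\|wv\|_{l^2l^\infty}+\beta+\beta_R+w(R')\sqrt{T+1}\,\beta\big),
\]
with $C_1$ independent of $R,R',T$ and $u$. We choose $\mathfrak m_0\leq1/(2C_1)$, absorb the first term, and let $R'\to\infty$. The claim follows because $e^{-\nu x}\leq e^{-\rho x}w(x)$ for $x\geq0$.
\end{proof}

We now fix $R\geq R_0$ such that $8z_c^2\sum_{|x|>R}\phi(x)^2\leq\mathfrak m_0/2$. Since $N$ is odd, we may assume $z_0>0$. The constants below may depend on $R$ and $\eta$, but not on $c_0$, $z_0$ or $\epsilon$. Put
\[
D_T=\sum_{t=0}^T\|\phi\,b(t)\|^2,\qquad W_T=\sum_{t=0}^T\|e^{-\nu|x|}b(t)\|^2 .
\]

\begin{proposition}\label{prop:boot}
Let $u_0$ be as in Theorem \ref{thm:main}, with $c_0$ small enough. Suppose that
\begin{equation}\label{eq:boot}
z(t)\geq z_0-\epsilon^2/z_0\qquad\text{for }0\leq t\leq T.
\end{equation}
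Then
\begin{equation}\label{eq:gain}
W_T\lesssim\epsilon^2+D_T,\qquad z(T+1)-z_0\geq\frac{\kappa\eta z_0}8D_T-C\epsilon^3,
\end{equation}
and \eqref{eq:boot} also holds for $t=T+1$.
\end{proposition}

\begin{proof}
Let $0\leq t\leq T$. By \eqref{eq:boot} and \eqref{eq:mass},
\[
z_0/2\leq z(t)\leq\|u_0\|\leq(1+c_0)z_0,\qquad\|\xi(t)\|\leq2\epsilon .
\]
For small $c_0$ we therefore have
\[
\sum_{|x|>R}|u(t,x)|^2\leq2z(t)^2\sum_{|x|>R}\phi^2+8\epsilon^2\leq\mathfrak m_0 .
\]
Proposition \ref{prop:obs} applies. Since $\phi>0$, it gives the first bound in \eqref{eq:gain}.

Next, for small $c_0$,
\[
\sqrt\kappa\,|a|\leq(1+c_0)(1-\eta)+2c_0\sqrt\kappa\,z_c\leq1-\eta/2,\qquad|b|\leq2c_0z_c .
\]
Lemma \ref{lem:n} then gives $\eta/4\leq q\leq2$. By \eqref{eq:z},
\[
z(t+1)-z(t)\geq\frac{\kappa\eta z_0}4\|\phi\,b(t)\|^2-8\kappa\epsilon\sum_x\phi\,b(t)^2 .
\]
We sum over $t$ and use $\phi\lesssim e^{-2\nu|x|}$. This gives
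\[
z(T+1)-z_0\geq\frac{\kappa\eta z_0}4D_T-C\epsilon(\epsilon^2+D_T).
\]
Since $\epsilon\leq c_0z_0$, the second bound in \eqref{eq:gain} follows for small $c_0$. Finally, $C\epsilon^3\leq\epsilon^2/z_0$ as soon as $Cc_0z_c^2\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By induction, \eqref{eq:boot} and \eqref{eq:gain} hold for all $T\geq0$. In particular $z(t)\geq z_0-C\epsilon^3$. Together with \eqref{eq:mass} this gives $\|\xi(t)\|^2\leq\epsilon^2+2Cz_0\epsilon^3$, and \eqref{eq:m1} follows.

By \eqref{eq:mass} we also have $z(T+1)\leq z_0+\epsilon^2/(2z_0)$. Hence \eqref{eq:gain} yields
\[
D_\infty+W_\infty\lesssim\epsilon^2/z_0^2 .
\]
Since $|a|\leq\|u_0\|\leq2z_0$, the equation \eqref{eq:z} gives
\[
\sum_t|z(t+1)-z(t)|\lesssim z_0W_\infty\lesssim\epsilon^2/z_0 .
\]
By Lemma \ref{lem:B}, \eqref{eq:Ba} and $|n|\lesssim|b|$,
\[
\|e^{-\nu|x|}\tilde a(t)\|\lesssim\|e^{-\nu|x|}b(t+1)\|+\|e^{-\nu|x|}b(t)\| .
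\]
This completes the proof of \eqref{eq:m2}. It follows that $z(t)$ converges and that $\xi(t,x)\to0$ for each $x$. Since $\xi(t)$ is bounded in $l^2$, we obtain \eqref{eq:m3}.
\end{proof}

\section{Instability}\label{sec:inst}

By \eqref{eq:N}, the linearization of \eqref{eq:qw} at $z\Phi$ is
\[
\mathcal L=U\begin{pmatrix}1&0\\0&d\end{pmatrix},\qquad d(x)=1-2\kappa z^2\phi(x)^2 .
\]
This formula appears in \cite{MKO}. The condition $|z|>z_c$ means that $d(x_0)<-1$ at some site $x_0$. We reduce the eigenvalue problem for $\mathcal L$ to a self-adjoint one.

\begin{lemma}\label{lem:gap}
The operator $J$ of Section \ref{sec:bs} satisfies $\|J\|<1$.
\end{lemma}

\begin{proof}
By the choice of $\delta_0$ and \eqref{eq:normJ}, $J$ is a finite rank perturbation of an operator of norm less than $1$. If $\|J\|\geq1$, then $J$ has an eigenvector $b$ with $\langle J|b|,|b|\rangle\geq\|b\|^2$. But
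\[
\|b\|^2-\langle J|b|,|b|\rangle=\sum_x\big(\sn(x)|b(x)|-\cc(x+1)|b(x+1)|\big)^2 .
\]
Hence $|b(x+1)|=|b(x)|\,\sn(x)/\cc(x+1)$ for all $x$. Such a sequence grows exponentially as $x\to+\infty$ unless it vanishes identically, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inst}]
The set $\mathcal Z=\{x\ |\ d(x)=-1\}$ is finite, because $d(x)\to1$ as $|x|\to\infty$. Let $\Pi$ be the projection onto $l^2(\Z\setminus\mathcal Z)$. On this space, consider the bounded self-adjoint operators
\[
P(\lambda)=1+\frac{\lambda^2-1}{1+d}-\lambda\,\Pi J\Pi,\qquad\lambda\geq1 .
\]
By Lemma \ref{lem:gap}, the spectrum of $P(1)$ is positive. The operator $P(\lambda)$ is a compact perturbation of $\frac12(\lambda^2+1)-\lambda\Pi J\Pi\geq\lambda(1-\|J\|)$, so its essential spectrum is positive. On the other hand, $\langle P(\lambda)\delta_{x_0},\delta_{x_0}\rangle\to-\infty$ as $\lambda\to\infty$. By continuity, the bottom of the spectrum of $P(\lambda)$ vanishes for some $\lambda>1$. For this $\lambda$ there is $y\neq0$ with $P(\lambda)y=0$.

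Extend $y$ by zero to $\mathcal Z$. Put $b=y/(1+d)$ outside $\mathcal Z$, and $b=\lambda Jy/(\lambda^2-1)$ on $\mathcal Z$. Then $b\neq0$ and $(1+d)b=y$, and on all of $\Z$,
\[
(\lambda^2+d)b=\lambda J(1+d)b .
\]
This can be rewritten as
\begin{equation}\label{eq:eig}
(\lambda^2+1-2\lambda J)b=(\lambda J-1)(d-1)b .
\end{equation}
Define $\psi=(\lambda-U)^{-1}U\,(0,(d-1)b)$. We have
\[
(\lambda-U)^{-1}U=\big(\lambda^2+1-\lambda(U+U^{-1})\big)^{-1}(\lambda U-1),
\]
and $U+U^{-1}=2\operatorname{diag}(J',J)$ by \eqref{eq:block}. So \eqref{eq:eig} shows that $\psi_b=b$. Hence $\psi\neq0$ and $\mathcal L\psi=\lambda\psi$.

The two-step map $\mathcal U=UN\circ UN$ is smooth on $l^2_+$ and fixes $z\Phi_0$. Its derivative there is $\mathcal L^2$ restricted to $l^2_+$. Since $\mathcal L$ exchanges even and odd sites, the part of $\psi$ on even sites is nonzero. It is an eigenvector of $\mathcal L^2$ with eigenvalue $\lambda^2>1$.

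We use the following result \cite[Theorem 5.1.5]{He}: a fixed point of a $C^2$ map of a Banach space is Lyapunov unstable if the derivative there has spectral radius larger than $1$. So for every sufficiently small $\epsilon_1>0$ there are data $u_0$, arbitrarily close to $z\Phi_0$, whose orbit under $\mathcal U$ leaves the ball of radius $\epsilon_1$ around $z\Phi_0$.

At the first exit time $t\in2\Z$, the Lipschitz continuity of $\mathcal U$ gives $\epsilon_1\leq\|u(t)-z\Phi_0\|\lesssim\epsilon_1$. In particular $z(t)$ has the sign of $z$. Conservation of the norm then gives
\[
|z(t)-z|\leq|z|^{-1}\Big(\|\xi(t)\|^2+\big|\|u_0\|^2-z^2\big|\Big).
\]
If $\epsilon_1$ is small and $u_0$ is close enough to $z\Phi_0$, this forces $\|\xi(t)\|\geq\epsilon_1/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Split $u_0$ into its parts on even and on odd sites. They evolve independently. Apply Theorem \ref{thm:main} to the first part. Apply it also to the second part, after translating the lattice by one site, which preserves Assumption \ref{ass} and the value of $z_c$. This proves the claims for $0<|z|<z_c$. For $|z|>z_c$, add $z\Phi_1$ to the initial data given by Theorem \ref{thm:inst}.
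\end{proof}

\appendix
\section{The Cauchy integral on a discrete Lipschitz graph}

We use the following theorem. Let $A:\R\to\R$ be Lipschitz with constant $\Lambda$, and put
\[
\mathcal T_*F(s)=\sup_{r>0}\Big|\int_{|s-s'|>r}\frac{F(s')\,ds'}{s-s'+\im(A(s)-A(s'))}\Big| .
\]
Then
\begin{equation}\label{eq:CMM}
\|\mathcal T_*F\|_{L^2(\R)}\leq C_\Lambda\|F\|_{L^2(\R)} .
\end{equation}
The $L^2$ bound for the principal value operator is due to Coifman, McIntosh and Meyer \cite{CMM}; see \cite{CJS} for short proofs. The maximal version \eqref{eq:CMM} follows from it by Cotlar's inequality \cite[Chapter I, \S7]{St}. The next lemma is a discrete form of the standard passage from truncated integrals to points off the graph, cf.\ \cite{Da}.

\begin{lemma}\label{lem:cauchy}
Let $A:\Z\to\R$ satisfy $|A(t+1)-A(t)|\leq\Lambda$. For finitely supported $f$, put
\[
\mathcal Cf(t)=\sup_{p\in\R}\Big|\sum_{t'\neq t}\frac{f(t')}{t-t'+\im(p-A(t'))}\Big| .
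\]
Then $\|\mathcal Cf\|_{l^2}\leq C_\Lambda\|f\|_{l^2}$.
\end{lemma}

\begin{proof}
Extend $A$ to $\R$ by linear interpolation. Put $F=f(t')$ on the interval $Q_{t'}=[t'-\frac12,t'+\frac12)$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator on $\Z$. Fix $t\in\Z$, $p\in\R$ and $s\in Q_t$, and let $r$ be the smallest integer with $r\geq2+|p-A(t)|$.

If $0<|t-t'|\leq r$, then
\[
r\leq3+|p-A(t')|+\Lambda|t-t'|\lesssim|t-t'+\im(p-A(t'))| .
\]
These terms therefore contribute $O(\mathcal Mf(t))$.

Let $|t-t'|>r$ and $s'\in Q_{t'}$. The numbers $t-t'+\im(p-A(t'))$ and $s-s'+\im(A(s)-A(s'))$ differ by $O(r)$, and both have modulus at least $|t-t'|/2$. Their reciprocals thus differ by $O(r|t-t'|^{-2})$. Up to an error $O(\mathcal Mf(t))$, the remaining terms of the sum equal
\[
\int_{|s'-t|>r+1/2}\frac{F(s')\,ds'}{s-s'+\im(A(s)-A(s'))}.
\]
Replacing this domain by $|s'-s|>r+\frac12$ changes it only within $r\leq|s'-t|\leq r+1$, where the kernel is $O(1/r)$. This again costs $O(\mathcal Mf(t))$. Consequently
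\[
\mathcal Cf(t)\lesssim\mathcal T_*F(s)+\mathcal Mf(t)\qquad\text{for all }s\in Q_t .
\]
We square, integrate over $s\in Q_t$ and sum over $t$. The lemma follows from \eqref{eq:CMM} and the boundedness of $\mathcal M$ on $l^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASW} A. Ahlbrecht, V. B. Scholz and A. H. Werner, Disordered quantum walks in one lattice dimension, J. Math. Phys. 52 (2011), 102201.

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, Birkh\"auser, 2005.

\bibitem{CJS} R. R. Coifman, P. W. Jones and S. Semmes, Two elementary proofs of the $L^2$ boundedness of Cauchy integrals on Lipschitz curves, J. Amer. Math. Soc. 2 (1989), 553--564.

\bibitem{CMM} R. R. Coifman, A. McIntosh and Y. Meyer, L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes, Ann. of Math. 116 (1982), 361--387.

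\bibitem{CM} S. Cuccagna and M. Maeda, On stability of small solitons of the 1-D NLS with a trapping delta potential, SIAM J. Math. Anal. 51 (2019), 4311--4331.

\bibitem{CT} S. Cuccagna and M. Tarulli, On asymptotic stability of standing waves of discrete Schr\"odinger equation in $\Z$, SIAM J. Math. Anal. 41 (2009), 861--885.

\bibitem{Da} G. David, Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe, Ann. Sci. \'Ecole Norm. Sup. 17 (1984), 157--189.

\bibitem{GTB} Y. Gerasimenko, B. Tarasinski and C. W. J. Beenakker, Attractor-repeller pair of topological zero modes in a nonlinear quantum walk, Phys. Rev. A 93 (2016), 022329.

\bibitem{He} D. Henry, \emph{Geometric theory of semilinear parabolic equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{JM} A. Joye and M. Merkli, Dynamical localization of quantum walks in random environments, J. Stat. Phys. 140 (2010), 1025--1053.

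\bibitem{KRS} C. E. Kenig, A. Ruiz and C. D. Sogge, Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators, Duke Math. J. 55 (1987), 329--347.

\bibitem{KPS} P. G. Kevrekidis, D. E. Pelinovsky and A. Stefanov, Asymptotic stability of small bound states in the discrete nonlinear Schr\"odinger equation, SIAM J. Math. Anal. 41 (2009), 2010--2030.

\bibitem{KRBD} T. Kitagawa, M. S. Rudner, E. Berg and E. Demler, Exploring topological phases with quantum walks, Phys. Rev. A 82 (2010), 033429.

\bibitem{KMM} M. Kowalczyk, Y. Martel and C. Mu\~noz, Kink dynamics in the $\phi^4$ model: asymptotic stability for odd perturbations in the energy space, J. Amer. Math. Soc. 30 (2017), 769--798.

\bibitem{Ma} M. Maeda, Asymptotic stability of small bound state of nonlinear quantum walks, arXiv:2112.01004.

\bibitem{MY} M. Maeda and M. Yoneda, Asymptotic stability of soliton for discrete nonlinear Schr\"odinger equation on one-dimensional lattice, arXiv:2112.00998.

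\bibitem{MP} T. Mizumachi and D. Pelinovsky, On the asymptotic stability of localized modes in the discrete nonlinear Schr\"odinger equation, Discrete Contin. Dyn. Syst. Ser. S 5 (2012), 971--987.

\bibitem{MKO} K. Mochizuki, N. Kawakami and H. Obuse, Stability of topologically protected edge states in nonlinear quantum walks: additional bifurcations unique to Floquet systems, J. Phys. A 53 (2020), 085702.

\bibitem{St} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{Te} G. Teschl, \emph{Jacobi operators and completely integrable nonlinear lattices}, Amer. Math. Soc., 2000.

\bibitem{Zu} E. Zuazua, Exponential decay for the semilinear wave equation with locally distributed damping, Comm. Partial Differential Equations 15 (1990), 205--235.

\end{thebibliography}

\end{document}
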